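\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\fp}{{\mathbb F}_p}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\wK}{{\widetilde K}}
\newcommand{\wV}{{\widetilde V}}
\newcommand{\hY}{{\widehat Y}}

\title{Non-manifold Poincar\'e duality groups via gropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For each $n\geq 4$ we construct uncountably many $n$-dimensional
Poincar\'e duality groups that do not act freely, properly and
cocompactly on any acyclic manifold.  They are not even quasi-isometric
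to a uniformly acyclic complex of bounded geometry, with coefficients in
any field.  Their duality comes from a surgery on a $4$-manifold that can
be carried out on chains but not on spaces.
\end{abstract}

\section{Introduction}

The fundamental group of a closed aspherical $n$-manifold satisfies
Poincar\'e duality with arbitrary coefficients.  Groups with this
property are called $PD_n$-groups, and in the 1970's Wall asked whether
there are any others~\cite{wall,davsurvey}.  For $n=2$ there are none, by
work of Eckmann, M\"uller and Linnell~\cite{eckmann}.  For each $n\geq 4$,
Davis obtained $PD_n$-groups that are not finitely presented~\cite{davpd}
by applying his reflection trick to the groups of Bestvina and
Brady~\cite{bb}.  Leary later found uncountably many~\cite{fpg}, and the
groups that Brown and Leary build by graphical small
cancellation~\cite{bl} can be used in the same way.  None of these
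$PD_n$-groups is the fundamental group of a closed manifold.  However,
each of them acts freely, properly and cocompactly on an \emph{acyclic}
manifold, and this action is the reason that it satisfies duality.  So
these examples leave open the question that lies behind Wall's: must
Poincar\'e duality in a group come from a manifold?

More is known for finitely presented groups.  In high dimensions, surgery
theory and the Farrell--Jones conjecture point to a positive answer, at
least if homology manifolds are allowed~\cite{blw}.  In dimension four, a
recent preprint of OpenAI gives a $PD_4$-group that has a finite
classifying space but is not the fundamental group of a closed aspherical
$4$-manifold~\cite{oai}.  Fowler found a torsion-free finitely presented
group that satisfies duality over $\qq$ and is not the fundamental group
of a closed aspherical ANR $\qq$-homology manifold~\cite{fowler}.  His
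group does act on a $\qq$-acyclic manifold, and this led him to pose the
acyclic form of the question for finitely presented groups over a general
ring.  To our knowledge, every $PD_n$-group over $\zz$ in the literature
acts freely and cocompactly on an acyclic complex.

We show that, for every $n\geq 4$, there are $PD_n$-groups that have no
manifold model even in this weak sense.  The failure survives any change
of coefficients, passage to a quasi-isometric group, and direct product
with the fundamental group of any closed aspherical manifold.  Our groups
are not finitely presented.

We now outline the construction and state the results.  Let $M$ be a
compact $4$-manifold whose boundary components are $3$-tori.  Coning off
a boundary torus $\Sigma$ kills all of its reduced homology, which is too
much for duality to hold.  As in intersection homology~\cite{gm}, one
should use the cone to kill only $H_2(\Sigma)$ and $H_3(\Sigma)$.  We
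arrange for $H_1(\Sigma)$ to die for a different reason: its generators
bound surfaces in $M$, the curves on these surfaces bound further
surfaces, and so on.  Such an infinite tower of surfaces is called a
\emph{grope}.  We cone off each torus together with its gropes.  The next
definition lists the properties that we need.

\begin{definition}\label{defn:filling}
Let $M$ be a compact connected oriented triangulated $4$-manifold whose
boundary is a non-empty union of $3$-tori.  A \emph{homological filling}
of $M$ assigns to each boundary component $\Sigma$ a sequence of finite
connected CW-complexes $\Sigma\subseteq J_0\subseteq J_1\subseteq\cdots$
with union $J_\infty$, and a cellular map $J_\infty\rightarrow M$ extending
the inclusion of $\Sigma$, so that the following hold.
\begin{enumerate}
\item $H_1(J_\infty;\zz)=0$.
\item For each $i$, and with any coefficients, the inclusion
$\Sigma\rightarrow J_i$ induces zero on $H_1$ and an isomorphism on $H_j$
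for $j\geq 2$.
\item For each $i<\infty$ and each prime $p$ there is a finite $p$-group
$E$ and a map $J_i\rightarrow BE$ that sends the fundamental class
$[\Sigma]$ to a non-zero element of $H_3(E;\fp)$.
\item For each $i<\infty$, the complex $V_i$ made from $M$ by attaching a
cone along each of the maps $J_i\rightarrow M$ is aspherical.
\end{enumerate}
The \emph{group of the filling} is $G=\pi_1(V_\infty)$, where
$V_\infty=\bigcup_i V_i$.
\end{definition}

A connected simplicial complex $Y$ has \emph{bounded geometry} if the
valences of its vertices are bounded.  Write $N_r(y)$ for the full
subcomplex on the vertices within edge path distance $r$ of the
vertex~$y$.  For a field $\kk$, say that $Y$ is \emph{uniformly
$2$-acyclic over $\kk$} if for each $r$ there is $r'$ so that, for all $y$,
the inclusion $N_r(y)\rightarrow N_{r'}(y)$ is zero on reduced homology
with coefficients in $\kk$ in degrees at most two.

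\begin{theorem}\label{thm:main}
The group $G$ of a homological filling is an orientable $PD_4$-group of
type $FL$.  If $Q$ is any group of type $FL$ and $\kk$ is any field, then
$G\times Q$ is not quasi-isometric to a simplicial complex of bounded
geometry that is uniformly $2$-acyclic over~$\kk$.
\end{theorem}

\begin{proposition}\label{prop:main}
There is a $4$-manifold $M$ with a family of homological fillings, indexed
by the subsets $S$ of $\{0,1,2,\ldots\}$, whose groups $G(S)$ are
quotients of $\pi_1(M)$ by pairwise distinct normal subgroups.
\end{proposition}

\begin{corollary}\label{cor:main}
For each $n\geq 4$ there are $2^{\aleph_0}$ isomorphism types of orientable
$PD_n$-groups $\Pi$ of type $FL$ with the following property.  For no
non-zero commutative ring $R$ does $\Pi$, or any finitely generated group
quasi-isometric to $\Pi$, act freely, properly and cocompactly on an
$R$-acyclic manifold.  The same holds with locally compact ANR's, such as
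ANR homology manifolds, in place of manifolds.
\end{corollary}

There is no restriction on the dimension of the manifold.  The corollary
should be set against the examples of Davis and Leary, which are deck
groups of acyclic covers of closed $n$-manifolds.  The coarse Poincar\'e
duality spaces of Kapovich and Kleiner~\cite{kk} are uniformly acyclic
complexes of bounded geometry, so Theorem~\ref{thm:main} excludes these as
models too.  It also follows that our groups are not of type $FH$ in the
sense of~\cite{bb}; compare the discussion in~\cite[Sec.~3]{fpg}.

The starting point for our construction of fillings is an idea of Brown
and Leary~\cite{bl}.  They divide infinitely many polygons into finitely
many families, absorb each family into a group of type $F$, and cone off
acyclic complexes made from the polygons.  We do the same with a grope in
place of their finite complexes, and with a labelling for which
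amalgamated products can replace small cancellation.  For the acyclicity
of gropes, see for example~\cite{bc}.  The obstruction in
Theorem~\ref{thm:main} is modelled on Stallings' work on homology and
central series~\cite{stallings}.

Section~\ref{sec:background} contains background material.  The two
assertions of Theorem~\ref{thm:main} are proved in
Sections~\ref{sec:duality} and~\ref{sec:linking}.  In
Section~\ref{sec:graphs} we map a grope to a finite $2$-complex, and in
Section~\ref{sec:manifold} we use this map to prove
Proposition~\ref{prop:main} and Corollary~\ref{cor:main}.
Section~\ref{sec:ques} lists some open questions.

\section{Background}
\label{sec:background}

A group $G$ is \emph{of type $FL$} if the trivial module $\zz$ has a finite
resolution by finitely generated free $\zz G$-modules.  Such a group is an
orientable $PD_n$-group if and only if $H^j(G;\zz G)$ is zero for $j\neq n$
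and is the trivial module $\zz$ for $j=n$~\cite[VIII.10]{brown}.  In this
case $G\times\zz$ is an orientable $PD_{n+1}$-group of type $FL$.

Aspherical complexes are assumed to be connected.  We call a map
\emph{$\pi_1$-injective} if it induces an injection of fundamental groups,
and we write $X\cup CA$ for the mapping cone of a given map
$A\rightarrow X$.

\begin{lemma}\label{lem:amalgam}
Let $A$ be a subcomplex of $L$ and let $\phi:A\rightarrow B$ be cellular.
Suppose that $A$, $L$ and $B$ are aspherical and that $A\rightarrow L$ and
$\phi$ are $\pi_1$-injective.  Then $L\cup_\phi B$ is aspherical, and the
maps to it from $L$ and $B$ are $\pi_1$-injective.  If $L'$ is a connected
subcomplex of $L$ containing $A$ and $L'\rightarrow L$ is $\pi_1$-injective,
then so is $L'\cup_\phi B\rightarrow L\cup_\phi B$.
\end{lemma}

\begin{proof}
The first claim is Whitehead's theorem on graphs of aspherical
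spaces~\cite[1.B]{hatcher}.  For the second, a reduced word in
$\pi_1L'*_{\pi_1A}\pi_1B$ remains reduced in $\pi_1L*_{\pi_1A}\pi_1B$.
\end{proof}

We need two facts about maps to the classifying space of a finite
$p$-group $E$.  Both are variants of arguments in~\cite{stallings}.  The
complexes in them need not be connected.

\begin{lemma}\label{lem:extend}
Let $\mathcal F$ be a family of subcomplexes of a complex $Z$, directed by
reverse inclusion, such that
$\varinjlim_{Z'\in\mathcal F}H^2(Z,Z';\fp)=0$.  Given $Z'\in\mathcal F$ and
a map $Z'\rightarrow BE$, the restriction of this map to some
$Z''\subseteq Z'$ in $\mathcal F$ extends over $Z$.
\end{lemma}

\begin{proof}
We use induction on $|E|$.  If $E\neq 1$, let $\overline E$ be its quotient
by a central subgroup of order~$p$.  After shrinking $Z'$, the composite
$Z'\rightarrow B\overline E$ extends over $Z$.  The map
$BE\rightarrow B\overline E$ is a principal fibration with fibre
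$B(\zz/p)$, so the only obstruction to lifting this extension relative to
$Z'$ lies in $H^2(Z,Z';\fp)$.  The obstruction is natural, and so it
vanishes when $Z'$ is shrunk again.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $H_2(Z;\fp)=0$, then every map $Z\rightarrow BE$ is zero on
$H_3(-;\fp)$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is connected.  Let $N=\pi_1(Z)$ and let $\widehat N$
be its pro-$p$ completion.  Then $H^2(N;\fp)$ embeds in $H^2(Z;\fp)=0$.
The map $H^2(\widehat N;\fp)\rightarrow H^2(N;\fp)$ is injective, because
if a central extension of a finite $p$-quotient of $N$ by $\zz/p$ splits
over $N$, then it splits over a larger finite $p$-quotient.  Thus
$H^2(\widehat N;\fp)=0$.  For a pro-$p$ group this implies that the
cohomological dimension is at most one~\cite[I.4.1]{serre}.  The map
$H^3(E;\fp)\rightarrow H^3(Z;\fp)$ factors through
$H^3(\widehat N;\fp)=0$, and the claim follows on taking duals.
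\end{proof}

Now let $\Pi$ be a group with a left-invariant word metric for a finite
generating set.  We shall consider modules with a basis, in which each
basis element has been given a \emph{position} in $\Pi$.  A linear map
between two such modules has \emph{displacement at most $r$} if it sends
each basis element $e$ to a combination of basis elements whose positions
are within $r$ of the position of $e$.  There are two examples.  Given a
finitely generated free $\zz\Pi$-module, choose a $\zz\Pi$-basis, and for
each $e$ in it give $\gamma e$ the position~$\gamma$; then every
$\zz\Pi$-linear map between such modules has bounded displacement.  Given a
simplicial complex $Y$ with a quasi-isometry to $\Pi$, the position of a
simplex is the image of one of its vertices.

\begin{lemma}\label{lem:compare}
Let $D_*$ be a resolution of $\zz$ by finitely generated free
$\zz\Pi$-modules.  Let $Y$ be a complex of bounded geometry,
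quasi-isometric to $\Pi$, that is uniformly $2$-acyclic over some field.
Then there is a prime $p$ and, after reducing all chains modulo~$p$, there
are linear maps of bounded displacement
\[
f:C_j(Y)\rightarrow D_j\ \ (j\leq 2),\qquad
g:D_j\rightarrow C_j(Y)\ \ (j\leq 3),\qquad
h:C_j(Y)\rightarrow C_{j+1}(Y)\ \ (j\leq 2),
\]
such that $f$ and $g$ commute with the differentials and augmentations,
and $1-gf=\partial h+h\partial$ in degrees at most two.
\end{lemma}

\begin{proof}
We may assume that the field is $\fp$ or $\qq$.  In degree zero, define $f$
and $g$ by sending each basis element to a nearby chain with the same
augmentation.  Every other value of $f$, $g$ or $h$ on a basis element $e$
is required to be a chain with a prescribed boundary.  By induction on
degree, this boundary is a reduced cycle of degree at most two, supported
within a bounded distance of the position of $e$.  In $Y$, such a cycle
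bounds within a bounded distance by hypothesis.  The same holds in $D_*$,
since the cycles supported in a given ball form a finitely generated
module and $\Pi$ is transitive on balls of a given radius.  This completes
the proof for $\fp$.

For $\qq$, note that for fixed $r$ and $r'$ only finitely many isomorphism
types of pairs $(N_{r'}(y),N_r(y))$ occur.  So the required fillings in $Y$
can be made after inverting a single integer.  The induction uses only
finitely many values of $r$, and hence $f$, $g$ and $h$ can be defined over
$\zz[1/m]$ for some $m$.  Now take $p$ not dividing $m$.
\end{proof}

\section{Using Lefschetz duality}
\label{sec:duality}

In this section and the next we fix a homological filling of $M$.  For
$0\leq i\leq\infty$ let $\Gamma_i=\pi_1(V_i)$.  These groups are successive
quotients of $\pi_1(M)$, and $G=\Gamma_\infty$ is the direct limit of the
others.  Conditions 2 and~4 of Definition~\ref{defn:filling} hold for
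$i=\infty$ too, by passing to the limit.

Let $M_i$ be the inverse image of $M$ in the universal cover $\wV_i$ of
$V_i$.  It is a connected oriented $4$-manifold.  Its boundary components
are homeomorphic lifts of those of $M$, and $\Gamma_i$ permutes them
freely.  Each comes with a lift of the map from the corresponding $J_i$,
and $\wV_i$ is obtained from $M_i$ by coning off all of these lifts.  Since
$\wV_i$ is contractible, for any coefficients we have
\begin{equation}\label{eq:sum}
\bigoplus \widetilde H_*(J_i)\cong \widetilde H_*(M_i),
\end{equation}
with one summand for each component of $\partial M_i$.  By condition~2,
\begin{equation}\label{eq:boundary}
H_j(\partial M_i)\rightarrow H_j(M_i)\quad
\hbox{is zero for $j=1$ and an isomorphism for $j\geq 2$.}
\end{equation}

In each component $\Sigma$ of $\partial M$, choose three simplicial
$2$-cycles that form a basis for $H_2(\Sigma;\zz)$, and take also the
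fundamental $3$-cycle.  Let $C(i)$ be the subcomplex of the cellular chain
complex of $\wV_i$ spanned by the simplices of $M_i$ and the cones on all
lifts of these cycles.  These chains form a basis, so $C(i)$ is a finite
complex of finitely generated free $\zz\Gamma_i$-modules, and
$C(i)=\zz\Gamma_i\otimes_{\zz\Gamma_0}C(0)$.  We write $H^*_c(C(i))$ for the
cohomology of the cochains that vanish on all but finitely many basis
elements.

\begin{proposition}\label{prop:model}
With coefficients in $R=\zz$ or $R=\fp$, the only homology and compactly
supported cohomology groups of $C(i)$ that can be non-zero are
\[
H_0(C(i))\cong H^4_c(C(i))\cong R,\qquad
H_1(C(i))\cong H^3_c(C(i))\cong H_1(M_i).
\]
The action of $\Gamma_i$ on $H^4_c(C(i))$ is trivial.
\end{proposition}

\begin{proof}
The quotient of $C(i)$ by $C_*(M_i)$ has zero differential, and consists of
$H_2(\partial M_i)$ in degree three and $H_3(\partial M_i)$ in degree four.
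In the resulting long exact sequence the connecting maps are induced by the
inclusion $\partial M_i\rightarrow M_i$.  So the claims about homology
follow from~(\ref{eq:boundary}).

In the long exact sequence for $H^*_c$, the connecting maps are the
restrictions $\rho_j:H^j_c(M_i)\rightarrow H^j_c(\partial M_i)$ for $j=2,3$.
Lefschetz duality identifies $H^j_c(M_i)$ with $H_{4-j}(M_i,\partial M_i)$,
and up to sign it identifies $\rho_j$ with the boundary map to
$H_{3-j}(\partial M_i)$.  By~(\ref{eq:boundary}), the groups
$H_k(M_i,\partial M_i)$ vanish for $k=0,3,4$, the boundary map
$H_2(M_i,\partial M_i)\rightarrow H_1(\partial M_i)$ is an isomorphism, and
the sequence
\[
0\rightarrow H_1(M_i)\rightarrow H_1(M_i,\partial M_i)\rightarrow
H_0(\partial M_i)\rightarrow R\rightarrow 0
\]
is exact.  Hence $H^j_c(M_i)=0$ for $j=0,1,4$, the map $\rho_2$ is an
isomorphism, and $\rho_3$ has kernel $H_1(M_i)$ and cokernel $R$.  These
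identifications are equivariant since $M$ is oriented.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
By condition~1 and~(\ref{eq:sum}), $H_1(M_\infty;\zz)=0$.  So $C(\infty)$ is
a finite free resolution of $\zz$ over $\zz G$.  Hence
$H^*(G;\zz G)=H^*_c(C(\infty);\zz)$, which is the trivial module $\zz$
concentrated in degree four.
\end{proof}

\section{Linking at infinity}
\label{sec:linking}

Here we prove the second assertion of Theorem~\ref{thm:main}.  Let $F_*$ be
a finite resolution of $\zz$ by finitely generated free $\zz Q$-modules.
Then $D_*=C(\infty)\otimes F_*$ is such a resolution for $G\times Q$.
Suppose for a contradiction that $Y$ has bounded geometry, is
quasi-isometric to $G\times Q$, and is uniformly $2$-acyclic over a field.
We may replace $Y$ by its $3$-skeleton.  Fix $p$, $f$, $g$ and $h$ as in
Lemma~\ref{lem:compare}.  For the rest of this section, all chains and
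cochains have coefficients in $\fp$.

The first step is to move these data from $G$ to some $\Gamma_i$ with $i$
finite.  Fix a finite generating set for $\Gamma_0\times Q$, and use its
images to define word metrics on all of the groups $\Gamma_i\times Q$.
Choose $r$ to bound the displacements of $f$, $g$, $h$ and the differential
of $C(0)\otimes F_*$, and also the distance between the positions of a
simplex of $Y$ and any of its faces.  Since $G$ is the direct limit of the
$\Gamma_i$, there is a finite $i$ for which
$\pi:\Gamma_i\times Q\rightarrow G\times Q$ is injective on balls of radius
$10r$.  Fix this $i$ and put $\Gamma=\Gamma_i$, $C=C(i)$ and $\wV=\wV_i$.

Given a module whose basis elements have positions in $G\times Q$, define
its \emph{lift} to have as basis the pairs $(e,x)$, where $e$ is a basis
element and $\pi(x)$ is its position.  The position of $(e,x)$ is $x$.  If
the position of $e'$ is within $2r$ of that of $e$, then exactly one pair
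$(e',x')$ has position within $2r$ of $x$.  Using these nearby pairs, each
map of displacement at most $r$ lifts uniquely to a map of displacement at
most $r$, and every identity between sums of composites of at most two
such maps remains true for the lifts.  The lift of $D_*$ is $C\otimes F_*$.
The pairs $(\sigma,x)$ with $\sigma$ a simplex of $Y$, with the nearby
pairs as faces, are the simplices of a covering space $\hY$ of $Y$, and
$C_*(\hY)$ is the lift of $C_*(Y)$.  We keep the names $f$, $g$ and $h$ for
the lifted maps.

For a finite subset $A$ of $\Gamma$, let $\hY_A$ be the full subcomplex of
$\hY$ on the vertices whose positions do not lie in $A\times Q$.

\begin{lemma}\label{lem:yhat}
$H_2(\hY)=0$ and $\varinjlim_A H^2(\hY,\hY_A)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:model}, $H_2(C\otimes F_*)=H_2(C)=0$.  If $z$ is a
$2$-cycle in $\hY$, then $fz=\partial c$ for some $c$, and so
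$z=\partial(gc+hz)$.

Call a cochain \emph{narrow} if the positions of the basis elements in its
support lie in $A\times Q$ for some finite $A$.  Composition with a map of
bounded displacement preserves this property.  The direct limit in the
statement is the second cohomology of the narrow cochains on $\hY$.  The
narrow cochains on $C\otimes F_*$ form the tensor product of the finitely
supported cochains on $C$ with the complex of all cochains on $F_*$.  The
second factor has the cohomology of a point, so the second cohomology of
the product is $H^2_c(C)$, which is zero by
Proposition~\ref{prop:model}.  Hence if $\alpha$ is a narrow $2$-cocycle on
$\hY$, then $\alpha g=\beta\partial$ for a narrow cochain $\beta$, and
$\alpha=(\beta f+\alpha h)\partial$.
\end{proof}

Now fix one component $\Sigma$ of $\partial M_i$, together with its map
$J_i\rightarrow M_i$.  Let $V^\circ$ be the subcomplex of $\wV$ consisting
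of $M_i$ and all of the cones except for this one, so that
$\wV=V^\circ\cup CJ_i$.  Only finitely many cells of $\wV$ lie outside
$V^\circ$.

From here on we use only the $\Gamma$-coordinates of positions.  The
complex $\wV$ is contractible and $\Gamma$ acts on it freely with finitely
many orbits of cells.  Working one skeleton at a time, we can therefore
build a cellular map $\psi:\hY\rightarrow\wV$ that sends each simplex with
position $\gamma$ into the $\gamma$-translate of a fixed finite subcomplex.
For all sufficiently large finite sets $A$ we have
$\psi(\hY_A)\subseteq V^\circ$.

\begin{lemma}\label{lem:link}
For each such $A$, the class $[\Sigma]$ lies in the image of
$\psi_*:H_3(\hY_A)\rightarrow H_3(V^\circ)$.
\end{lemma}

\begin{proof}
Choose $q\in F_0$ of augmentation one, and define $g':C_j\rightarrow
C_j(\hY)$ for $j\leq 3$ by $g'(c)=g(c\otimes q)$.  Both $\psi_\#g'$ and the
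inclusion are augmentation-preserving chain maps of bounded displacement
from $C_{\leq 3}$ to $C_*(\wV)$.  Since $\wV$ is acyclic and cocompact, the
induction used for Lemma~\ref{lem:compare} gives a chain homotopy $\eta$ of
bounded displacement between them.

Consider the infinite sum of the oriented $4$-simplices of $M_i$, minus the
cones on the fundamental cycles of all of its boundary components.  This is
a locally finite $4$-cycle made from basis elements of $C$.  Let $c$ be the
sum of those terms whose positions lie in a large ball in $\Gamma$, and put
$z=\partial c$.  Since $-z$ is the boundary of the sum of the remaining
terms, we can make the support of $z$ avoid any given finite set by
enlarging the ball.  So we may assume that $g'z$ is a cycle in $\hY_A$, that
$z$ and $\eta z$ are chains in $V^\circ$, and that the cone on $\Sigma$
occurs in $c$.  Then $\psi_*[g'z]=[z]$ in $H_3(V^\circ)$.  Every term of $c$
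except for the cone on $\Sigma$ lies in $V^\circ$, and so $[z]=-[\Sigma]$
in $H_3(V^\circ)$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
Condition~3 gives a finite $p$-group $E$ and a map $J_i\rightarrow BE$ that
is non-zero on $[\Sigma]$.  The mapping cone of $J_i\rightarrow V^\circ$ is
contractible.  So we may apply Lemma~\ref{lem:extend} to its mapping
cylinder, with $\mathcal F=\{J_i\}$, to obtain a map
$\theta:V^\circ\rightarrow BE$ with $\theta_*[\Sigma]\neq 0$.

By Lemmas~\ref{lem:extend} and~\ref{lem:yhat}, there is a finite set $A$ for
which $\theta\psi:\hY_A\rightarrow BE$ is defined and extends over all of
$\hY$.  Since $H_2(\hY)=0$, Lemma~\ref{lem:vanish} shows that this map is
zero on $H_3(\hY_A)$.  But by Lemma~\ref{lem:link} its image contains
$\theta_*[\Sigma]$.  This is the required contradiction.
\end{proof}

\section{Graphs of spaces}
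\label{sec:graphs}

It remains to construct homological fillings.  We start by mapping an
infinite complex to a finite one in such a way that attaching cones will
preserve asphericity.  The following proposition plays the role that
graphical small cancellation and the polygon subgroups play in~\cite{bl}.

\begin{proposition}\label{prop:insert}
Let $K$ be a finite connected simplicial $2$-complex, and let $\wK$ be a
connected regular cover whose deck group $\Lambda$ is free of finite rank.
There is a finite $2$-complex $X$ with one vertex and a cellular map
$\iota:\wK\rightarrow X$ with the following property.  For every aspherical
complex $L$ containing $\wK$ as a subcomplex, $X\cup_\iota L$ is aspherical
and $L\rightarrow X\cup_\iota L$ is $\pi_1$-injective.
\end{proposition}

\begin{proof}
We pass from $L$ to $X\cup_\iota L$ in three steps.  The spaces and maps
that are attached will not depend on $L$.

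First let $L_0$ be obtained from $L$ by identifying all of the vertices of
$\wK$.  Then $L_0\simeq L\cup C\wK^0$ is homotopy equivalent to the one-point
union of $L$ and some circles.  So $L_0$ is aspherical and
$L\rightarrow L_0$ is $\pi_1$-injective.  For an edge or triangle $\sigma$
of $K$, the inverse image $\widetilde\sigma$ of $\sigma$ in $\wK$ is a
disjoint union of simplices indexed by $\Lambda$.  Let $A_\sigma$ be the
image of $\widetilde\sigma$ in $L_0$.  It is homotopy equivalent to
$\widetilde\sigma\cup C\widetilde\sigma^0$, and hence to the graph obtained
from this space by collapsing each component of $\widetilde\sigma$ to a
point.  The map from this graph to the graph $(L\cup C\wK^0)/L$ is injective
on edges, and so is $\pi_1$-injective.  It follows that
$A_\sigma\rightarrow L_0$ is $\pi_1$-injective.

For the second step, orient each edge $e$ of $K$ and choose a lift
$\tilde e$.  The space $A_e$ is a rose whose petals are the edges
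$\lambda\tilde e$.  Let $\Lambda_e$ be a copy of $\Lambda$, and let $R_e$ be
a finite rose with fundamental group $F_e=\langle x_e\rangle*\Lambda_e$.  Map
$A_e$ to $R_e$ by sending $\lambda\tilde e$ to the loop
$\lambda_ex_e\lambda_e^{-1}$.  These elements freely generate the normal
closure of $x_e$, so the map is $\pi_1$-injective.  Let $L_1$ be obtained
from $L_0$ by attaching each $R_e$ along this map.  For a triangle $\tau$ of
$K$, let $R_\tau$ be the one-point union of the roses $R_e$ for its three
edges, and let $Z_\tau\subseteq L_1$ be the union of $R_\tau$ and the image
of $A_\tau$.  Apply Lemma~\ref{lem:amalgam} one edge at a time, starting
with the edges of $\tau$ and with $L'=A_\tau$.  We find that $L_1$ and
$Z_\tau$ are aspherical, and that $L_0\rightarrow L_1$ and
$Z_\tau\rightarrow L_1$ are $\pi_1$-injective.

For the third step, note that $Z_\tau$ consists of $R_\tau$ together with
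one $2$-cell for each lift $\lambda\tilde\tau$ of $\tau$, attached along a
word $r_\lambda$ in the group $F_\tau=\pi_1(R_\tau)$.  This group is the free
product of three of the groups $F_e$.  Let $\mu\in\Lambda$ act on it by the
automorphism that conjugates each factor $F_e$ by $\mu_e$.  This
automorphism sends the label of $\lambda\tilde e$ to the label of
$\mu\lambda\tilde e$, and so it sends $r_\lambda$ to $r_{\mu\lambda}$.  Let
$X_\tau$ be the finite $2$-complex made from the standard presentation
complex of $F_\tau\rtimes\Lambda$ by attaching one further $2$-cell along
$r_1$.

Consider the cover of $X_\tau$ with deck group $\Lambda$.  Without the lifts
of the last $2$-cell, it is a tree of copies of $R_\tau$ joined by mapping
cylinders of homotopy equivalences, and so it deformation retracts to a
single copy of $R_\tau$.  The lifts of the last $2$-cell are attached along
loops in the classes $\mu r_1\mu^{-1}=r_\mu$, one for each $\mu\in\Lambda$.
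Thus the cover is homotopy equivalent to $Z_\tau$ relative to $R_\tau$.
Hence $X_\tau$ is aspherical, and there is a $\pi_1$-injective cellular map
$Z_\tau\rightarrow X_\tau$ that is the identity on $R_\tau$.  Let $L_2$ be
obtained from $L_1$ by attaching each $X_\tau$ along this map.  Since
$Z_\tau$ meets the other subcomplexes $Z_{\tau'}$ only in $R_\tau$, we can do
this one triangle at a time.  By Lemma~\ref{lem:amalgam}, $L_2$ is
aspherical and $L_1\rightarrow L_2$ is $\pi_1$-injective.

Let $X\subseteq L_2$ be the union of the $R_e$ and the $X_\tau$, and let
$\iota$ be the restriction to $\wK$ of the map $L\rightarrow L_2$.  Then
$L_2=X\cup_\iota L$.
\end{proof}

Next we choose $K$.  Let $\Theta$ be a torus with an open disc removed.  Let
$d$ be its boundary curve, and let $a$ and $b$ be simple closed curves in
its interior that cross once, so that $\Theta$ deformation retracts to
$a\cup b$.  Make $K$ from $\Theta$ by attaching two annuli, the first
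joining $a$ to $d$ and the second joining $b$ to $d$.  Triangulate $K$ so
that all of these are subcomplexes.  Collapsing $\Theta$ to a point and each
annulus to an interval defines a map from $\pi_1(K)$ onto the free group
$\Lambda=\langle s,t\rangle$.  The corresponding cover $\wK$ is a tree of
spaces over the Cayley tree of $\Lambda$.  It has a copy $\Theta_\lambda$ of
$\Theta$ for each $\lambda\in\Lambda$, and annuli that join $a_\lambda$ to
$d_{\lambda s}$ and $b_\lambda$ to $d_{\lambda t}$.  For a non-empty subtree
$T$ of the Cayley tree, let $\wK_T$ be the part of $\wK$ that lies over $T$.

\begin{proposition}\label{prop:grope}
\begin{enumerate}
\item If $T$ is finite, then $\wK_T$ is homotopy equivalent to a finite
graph.  For $\lambda\in T$ the loop $d_\lambda$ is null-homologous but not
null-homotopic in $\wK_T$.
\item If the vertex set of $T$ is closed under right multiplication by $s$
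and $t$, then $H_1(\wK_T;\zz)=0$.
\item For any $T$, the complex $\wK\cup C\wK_T$ is aspherical.  If
$\lambda\notin T$ and $\lambda t\in T$, then $a_\lambda$ is not
null-homotopic in it.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $T$ is a finite tree, it has a vertex $\mu$ for which no annulus
of $\wK_T$ is attached to $d_\mu$.  Retract $\Theta_\mu$ to
$a_\mu\cup b_\mu$.  Each of these two circles either meets no annulus or is
the free end of one annulus, which can then be retracted to the union of an
arc and its other end.  So $\wK_T$ is homotopy equivalent to a one-point
union of circles and the spaces $\wK_{T'}$ for the components $T'$ of
$T-\mu$.  The first claim follows by induction.  The curves $a$, $b$ and $d$
have infinite order in $\pi_1(\Theta)$, so each $\Theta_\lambda$ is
$\pi_1$-injective in the tree of spaces $\wK_T$.  This gives the second
claim.

(2) The homology group is generated by the curves $a_\lambda$ and
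$b_\lambda$ for $\lambda\in T$.  These are homologous to $d_{\lambda s}$ and
$d_{\lambda t}$, which bound.

(3) Start with the cone on $\wK_T$ and add the remaining surfaces
$\Theta_\mu$ one at a time, each with the single annulus that joins it to
the complex $L$ built so far.  Suppose that $L$ is aspherical.  If the
annulus meets $\Theta_\mu$ in $a_\mu$ or $b_\mu$, then the new complex is
homotopy equivalent to $L\vee S^1$, with the other one of these two curves
as the new circle.  Otherwise it meets $\Theta_\mu$ in $d_\mu$, and we
consider the loop in $L$ at its other end.  If this loop is null-homotopic,
then the new complex is homotopy equivalent to the one-point union of $L$
and a $2$-torus.  If not, the loop has infinite order because $L$ is
aspherical and finite-dimensional, and Lemma~\ref{lem:amalgam} applies.  In
each case the new complex is aspherical and contains $L$
$\pi_1$-injectively.  Both claims follow on taking the union.
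\end{proof}

\section{A 4-manifold with many fillings}
\label{sec:manifold}

Fix $X$ and $\iota:\wK\rightarrow X$ as in Proposition~\ref{prop:insert} for
the complex $K$ just described.  Take a vertex on $d_1$ as the base point of
$\wK$.  For $S\subseteq\{0,1,2,\ldots\}$, let $T=T(S)$ be the subtree of the
Cayley tree whose vertices are
\[
s^{-m}w\quad(m\geq 0)\qquad\hbox{and}\qquad s^{-m}t^{-1}w\quad(m\in S),
\]
where $w$ ranges over the positive words in $s$ and $t$, including the
empty word.  This set is closed under right multiplication by $s$ and $t$,
and it contains $s^{-m}t^{-1}$ if and only if $m\in S$.  Let $T_i$ be the
ball of radius $i$ about $1$ in $T$, and put $T_\infty=T$.

Let $\Sigma$ be the $3$-torus, with standard generating loops $y_1,y_2,y_3$.
For $0\leq i\leq\infty$, define $J_i$ by taking the one-point union of
$\Sigma$ and three copies of $\wK_{T_i}$, and attaching three discs, the
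$k$th of which identifies $y_k$ with the loop $d_1$ in the $k$th copy.  Up to
homotopy, $J_i$ is the disjoint union of these four spaces joined by three
annuli.  The loops $y_k$ form a basis for $H_1(\Sigma)$.  So the
Mayer--Vietoris sequence and parts (1) and~(2) of
Proposition~\ref{prop:grope} show that conditions 1 and~2 of
Definition~\ref{defn:filling} hold.  For condition~3 we adapt an argument
of Serre~\cite[I.2.6]{serre}.

\begin{proposition}\label{prop:good}
For $i<\infty$ and any prime $p$, there is a finite $p$-group $E$ and a map
$J_i\rightarrow BE$ that is non-zero on $[\Sigma]\in H_3(J_i;\fp)$.
\end{proposition}

\begin{proof}
We use coefficients in $\fp$, and by a \emph{cover} we mean a connected
regular cover of $J_i$ whose degree is a power of $p$.  We claim that each
cover $J'$ is covered by another, $J''$, so that
$H_q(J'')\rightarrow H_q(J')$ is zero for all $q\geq 1$.  For $q=1$ it
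suffices to pass to the mod-$p$ homology cover of $J'$.

For $q\geq 2$, view each cover as a graph of spaces.  Its edge spaces are
circles, and its vertex spaces are $3$-tori and spaces homotopy equivalent
to graphs.  So there is a natural exact sequence
\[
\bigoplus_{\rm tori}H_q\rightarrow H_q(J')\rightarrow
\bigoplus_{\rm circles}H_{q-1}.
\]
Let $F$ be the free group $\pi_1(\wK_{T_i})$.  There is a homomorphism
$\pi_1(J_i)\rightarrow F\times F\times F$ that sends $y_k$ to the element
$d_1\neq 1$ of the $k$th factor.  Since $F$ is residually a finite
$p$-group, $d_1$ has arbitrarily large order in finite $p$-quotients of $F$.
The group $\pi_1(J')$ meets $\pi_1(\Sigma)=\zz^3$ in a subgroup containing
$p^l\zz^3$ for some $l$, and so we can find a cover $J''$ of $J'$ whose group
meets $\zz^3$ in a subgroup of $p^{l+1}\zz^3$.  The covers are regular, so
every torus and circle in $J''$ then maps to the one below it by a map that
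is zero on $H_1$, and hence on all homology in positive degrees.  Thus
$J''\rightarrow J'$ is zero on the outer terms of the exact sequence.  The
composite of two such maps is zero on the middle term, and this proves the
claim.

By the claim there is a tower of covers $J^{(m)}$, with deck groups $E_m$,
in which each map is zero on cohomology in positive degrees.  Take the
direct limit of the spectral sequences
\[
H^a(E_m;H^b(J^{(m)}))\Longrightarrow H^{a+b}(J_i).
\]
All terms with $b>0$ vanish in the limit, so
$\varinjlim H^3(E_m)\cong H^3(J_i)$.  Since $[\Sigma]\neq 0$ in $H_3(J_i)$,
some class in some $H^3(E_m)$ evaluates non-trivially on it.
\end{proof}

Now define a finite complex $X'$ in the same way as $J_i$, using three
copies of $X$ and the loop $\iota(d_1)$ in place of $\wK_{T_i}$ and $d_1$.
The map $\iota$ induces $J_i\rightarrow X'$, which is the identity on
$\Sigma$.  The complex $X'$ is the pushout of $J_i$ and $X\vee X\vee X$ over
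the one-point union of the three copies of $\wK_{T_i}$.  Hence
\begin{equation}\label{eq:wedge}
X'\cup CJ_i\simeq\bigvee_{k=1}^3\bigl(X\cup C\wK_{T_i}\bigr)
\qquad(0\leq i\leq\infty).
\end{equation}
Each summand is $X\cup_\iota L$ for $L=\wK\cup C\wK_{T_i}$, and so it is
aspherical by Propositions~\ref{prop:insert} and~\ref{prop:grope}.

The complex $X'$ is obtained from $\Sigma$ by attaching finitely many
$1$-cells and $2$-cells, and we thicken it as follows.  Start with
$\Sigma\times[0,1]$ and attach an orientable $1$-handle to
$\Sigma\times\{1\}$ for each $1$-cell.  Every loop in the resulting
$4$-manifold is homotopic into the new boundary component.  By general
position, the attaching maps of the $2$-cells can be represented by
disjoint embedded circles there, and we attach $2$-handles along them with
any framings.  This gives a compact oriented $4$-manifold $W$ that is
homotopy equivalent to $X'$ relative to $\Sigma=\Sigma\times\{0\}$.  Write
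$\partial W=\Sigma\sqcup\Sigma'$.  We obtain a map $J_\infty\rightarrow W$
extending the inclusion of $\Sigma$, and each $W\cup CJ_i$ is aspherical.
The manifold $W$ does not depend on $S$.

Finally we remove $\Sigma'$ by using Davis's reflection
trick~\cite[Ch.~11]{davbook}.  Triangulate $W$ so that $\Sigma'$ is a flag
complex, and let $\Omega$ be the right-angled Coxeter group with nerve
$\Sigma'$.  The mirror for a vertex of $\Sigma'$ is its closed star in the
barycentric subdivision of $\Sigma'$.  For any complex $N$ containing
$\Sigma'$, let $U(N)$ be the space obtained by gluing copies of $N$ indexed
by $\Omega$ along these mirrors.  The commutator subgroup $\Omega'$ has
finite index in $\Omega$ and acts freely on $U(N)$.  If the copies of $N$
are added in order of word length, then each one meets the union of the
earlier ones in a contractible union of mirrors~\cite[Ch.~8]{davbook}.  So
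$U(N)$ is homotopy equivalent to a one-point union of copies of $N$, and
$U(N)/\Omega'$ is aspherical whenever $N$ is.  Also, $U(N)/\Omega'$ retracts
onto each of its copies of $N$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $M=U(W)/\Omega'$.  This is a compact connected triangulated
$4$-manifold, and it is orientable because $W$ is orientable and the
elements of $\Omega'$ have even length.  Its boundary consists of one copy
of $\Sigma$ for each copy of $W$.  Give each boundary component the sequence
$J_i$ and the map from $J_\infty$ to its copy of $W$, made cellular by a
homotopy relative to $\Sigma$.  We have already checked conditions 1--3 of
Definition~\ref{defn:filling}.  Condition~4 holds because
$V_i=U(W\cup CJ_i)/\Omega'$.  So for each $S$ we have a homological filling
of $M$, with group $G(S)$ say.

Fix a copy of $W$ in $M$ and a copy of $X$ in $X'$.  This gives a map
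$\wK\rightarrow M$ whose homotopy class does not depend on $S$.  The maps
\[
\wK\cup C\wK_T\rightarrow X\cup C\wK_T\rightarrow W\cup CJ_\infty
\rightarrow V_\infty
\]
are $\pi_1$-injective: the first by Proposition~\ref{prop:insert}, the
second by~(\ref{eq:wedge}), and the third because it has a left inverse.
Let $\lambda=s^{-m}t^{-1}$.  If $m\in S$, then $a_\lambda$ lies in $\wK_T$
and so is trivial in $G(S)$.  If $m\notin S$, then $a_\lambda$ is non-trivial
in $G(S)$ by part~(3) of Proposition~\ref{prop:grope}.  Hence the kernel of
$\pi_1(M)\rightarrow G(S)$ determines~$S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, each $\Pi=G(S)\times\zz^{n-4}$ is an orientable
$PD_n$-group of type $FL$.  These groups are quotients of the finitely
generated group $\pi_1(M)\times\zz^{n-4}$ by $2^{\aleph_0}$ distinct normal
subgroups.  A finitely generated group has only countably many
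homomorphisms to any one countable group, so $2^{\aleph_0}$ isomorphism
types occur.

Suppose that a group $H$ quasi-isometric to $\Pi$ acts freely, properly and
cocompactly on an $R$-acyclic locally compact ANR $Z$, for example a
manifold.  Then $Z/H$ is a compact ANR, so by West's theorem~\cite{west} it
is homotopy equivalent to a finite simplicial complex.  The corresponding
regular cover $Y$ of this complex is $R$-acyclic, has bounded geometry, and
is quasi-isometric to $H$.  Let $\kk$ be the quotient of $R$ by a maximal
ideal.  The augmented chain complex of $Y$ over $R$ is exact, free and
bounded below, so it is split exact and $Y$ is $\kk$-acyclic.  Since $H$
acts cocompactly, $Y$ is uniformly $2$-acyclic over $\kk$.  This contradicts
Theorem~\ref{thm:main} for $Q=\zz^{n-4}$.
\end{proof}

\section{Closing remarks}
\label{sec:ques}

The choice of the $3$-torus matters only for condition~3 of
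Definition~\ref{defn:filling}.  The construction can also be made with
$S^1\times S^2$ and a single grope.  In that case the algebraic cells of
Section~\ref{sec:duality} are realized by gluing in copies of
$S^1\times D^3$, and the resulting $PD_4$-group does act on an acyclic
manifold.  One could instead use $0$-surgery on a knot with non-zero
signature.  We do not know whether the resulting group has a manifold
model.  More generally, we do not know a $PD_n$-group with $n\geq 5$ that
acts freely and cocompactly on an acyclic complex but not on an acyclic
manifold.

Section~\ref{sec:graphs} by itself gives uncountably many groups of type
$FP$ and cohomological dimension at most two, since the fundamental group of
$X\cup C\wK_{T(S)}$ is the deck group of an acyclic cover of $X$.  Unlike
the constructions in~\cite{bb,fpg,bl}, this uses only amalgamated products
and semidirect products with free groups.

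Our methods say nothing about finitely presented groups: a finitely
presented group of type $FL$ has a finite classifying space, so the
obstruction in Section~\ref{sec:linking} must vanish for it.  In particular
we do not settle the finitely presented form of Wall's question in any
dimension.  Nor do we know what happens in dimension three.  The argument of
Section~\ref{sec:duality} suggests using a $3$-manifold and gropes that kill
half of the first homology of its boundary, but the complex $X$ is not known
to have a substitute that thickens to a $3$-manifold.

\end{document}
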